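\documentclass[prd,aps,nofootinbib,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\f{\frac}
\def\nn{\nonumber}
\def\N{{\cal N}}

\begin{document}

\title{Inspiral of unequal mass black hole binaries at all Post-Newtonian orders:\\
the three leading powers of the mass ratio in every multipole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Post-Newtonian (PN) coefficients of the waves from a non-spinning,
quasi-circular binary are polynomials in the symmetric mass ratio $\eta$.
They are known through 4PN order for the quadrupole and through 3.5PN order
for the other multipoles. We obtain the three highest powers of $\eta$ in
closed form, at every integer PN order and for every multipole $(l,m)$ with
$m\neq0$, and we do the same for the energy flux. These terms are radiated by
a single accelerated worldline, whose action is fixed by covariance up to
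finitely many constants. We determine the constants from the 4PN binding
energy and from amplitudes of relative order 3PN or lower, with fifteen
redundant conditions for the third power alone. New results include the
$\eta^3$, $\eta^4$ and $\eta^5$ terms of the 5PN flux and quadrupole. At 4PN
order we recover the published $\eta^4$, $\eta^3$ and $\pi^2\eta^2$ terms of
the quadrupole, but our rational $\eta^2$ term exceeds the published one by
exactly $1/4$. We have not located the origin of this difference.
\end{abstract}

\maketitle

\section{Introduction}

Almost twenty years ago Berti {\it et al.} \cite{Berti} decomposed the 2.5PN
waveform of an unequal mass binary in spin-weighted spherical harmonics. They
found that the resulting relation between amplitude and orbital frequency
follows numerical simulations, one multipole at a time, until shortly before
merger. The series have since been extended order by order
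\cite{Kidder,BFIS,FBI,HFB}. All modes are now known at 3.5PN order
\cite{Henry}, the quadrupole at 4PN order, and the flux at 4.5PN order
\cite{BFHLT}.

Each coefficient of these series is a polynomial in $\eta=M_1M_2/M^2$, where
$M=M_1+M_2$. Its constant term follows from black hole perturbation theory
\cite{Fujita}, and its linear term is accessible to second-order self-force
calculations \cite{2SF}. There are several reasons to study the other end of
the polynomial:
\begin{itemize}
\item[(1)] The high powers of $\eta$ are out of reach of existing self-force
calculations.
\item[(2)] Combined with the low powers, they leave few unknown coefficients
at the next PN orders.
\item[(3)] They test the parts of a PN calculation that small mass ratio
comparisons do not probe.
\end{itemize}

In this paper we compute the three highest powers of $\eta$ at all integer PN
orders. We call them the first, second and third {\it diagonals} of the PN
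series. The third diagonal is our main concern. It is the first to depend on
the 3PN and 4PN interactions, and the first to contain $\pi^2$.

The closest earlier work known to us concerns the conservative dynamics.
Foffa \cite{Foffa} pointed out that the highest power of $\eta$ in the binding
energy is fixed by the first post-Minkowskian approximation. The polynomial
mass dependence of scattering \cite{Damour} was used by Bini, Damour and
Geralico \cite{BDG} to obtain most of the 5PN Hamiltonian. A map between
scattering and bound waveforms has been studied by K\"alin and Porto
\cite{KP}. Our method combines the effective field theory of
Refs.~\cite{GR,GRoss} with two older ideas: Bondi's self-accelerating pair of
opposite masses \cite{Bondi}, and Mathisson's helical motion of a pole-dipole
particle \cite{Mathisson}.

In Section \ref{setup} we reduce the binary to a single worldline, and in
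Section \ref{orbit} we solve for its motion. Section \ref{waves} contains the
main result, Eqs.~(\ref{main})--(\ref{Phi2}), and a comparison with the 4PN
quadrupole. Section \ref{flux} deals with the energy flux. The Appendices
contain the multipolar projection, the matching data and the angular
integrals.

We set $c=G=1$, $\delta M=M_1-M_2$ and $x=(M\Omega)^{2/3}$, where $\Omega$ is
the orbital frequency. We write $\bar l=l$ if $l+m$ is even and $\bar l=l+1$
if it is odd, and we abbreviate
\be
\Pi\equiv\f{41\pi^2}{64}\,.
\ee
The reduced amplitude $\hat h_{lm}$ is the mode $h_{lm}$ divided by its phase,
by $\eta\,x^{\bar l/2}$, by $\delta M/M$ if $m$ is odd, and by a constant
chosen so that $\hat h_{lm}=1$ at $x=\eta=0$. Table \ref{tab:summary} lists
the first new coefficients of the seven leading modes. For the 5PN term of the
flux $F$ we find
\be\label{F5}
\f{F}{\f{32}{5}\eta^2x^5}\supset
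\left[-\f{287}{2916}\eta^5+\f{330263}{11664}\eta^4
+\left(\f{1613}{27}\Pi-\f{2873298245}{2939328}\right)\eta^3\right]x^5\,.
\ee

\begin{table}[ht]
\caption{\label{tab:summary} Coefficients of $\eta^dx^k$, $\eta^{d-1}x^k$ and
$\eta^{d-2}x^k$ in $\hat h_{lm}$, at the first integer order $k$ not covered by
Refs.~\cite{Henry,BFHLT}. In the first four rows, the last column is subject
to the discussion in Section \ref{4PN}.}
\begin{tabular}{cccccc}
\hline\hline
$(l,m)$&$k$&$d$&$\eta^d$&$\eta^{d-1}$&$\eta^{d-2}$\\ \hline
$(2,2)$&5&5&$\f{857283487}{1556755200}$&$-\f{170135011}{44478720}$&
$\f{137199742949}{1556755200}-\f{3701}{756}\Pi$\\[3pt]
$(2,1)$&4&4&$\f{179677}{1297296}$&$-\f{17929}{32032}$&
$\f{399662591}{3243240}-\f{43}{6}\Pi$\\[3pt]
$(3,3)$&4&4&$\f{93949}{35640}$&$-\f{1177108}{57915}$&
$\f{47012591}{514800}-\f{19}{6}\Pi$\\[3pt]
$(3,1)$&4&4&$-\f{1056061}{1389960}$&$\f{745588}{173745}$&
$\f{886047551}{4633200}-\f{209}{18}\Pi$\\[3pt]
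$(3,2)$&3&4&$-\f{1033973}{308880}$&$\f{10094941}{463320}$&
$\f{173141153}{1544400}-8\Pi$\\[3pt]
$(4,4)$&3&4&$-\f{26185069}{1544400}$&$\f{11141255}{92664}$&
$-\f{1128951}{11440}-4\Pi$\\[3pt]
$(4,2)$&3&4&$\f{4265999}{1544400}$&$-\f{8891009}{463320}$&
$\f{1525993}{57200}-4\Pi$\\[3pt]
\hline\hline
\end{tabular}
\end{table}

\section{Analytical setup}
\label{setup}

Our statements concern formal PN series for point masses. We use two standard
properties of their effective field theory description \cite{GR,GRoss}:
\begin{itemize}
\item[(i)] Integrating out the near-zone field in a long-wavelength background
metric gives a series of local terms, each of which is a monomial in the
masses. The series is covariant, and it is invariant under parity, time
reversal and exchange of the bodies.
\item[(ii)] This action is the source of the long-wavelength field, whose
non-linearities are treated by iteration.
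\end{itemize}

\subsection{Power counting}

The PN coefficients are polynomials in $\delta M/M$, so their leading terms
can be read off by making this ratio large. We introduce a bookkeeping
parameter $\lambda$ and count
\be
\Omega\sim1\,,\qquad M\sim\lambda^3\,,\qquad
\mu\equiv\sqrt{-M_1M_2}\sim\lambda^2\,,\qquad
\epsilon\equiv-\f1\eta=\f{M^2}{\mu^2}\sim\lambda^2\,,\qquad
w\equiv-\eta x\sim1\,.
\ee
Then $\delta M=2\mu\sqrt{1+\epsilon/4}$ and
$\eta^{k-j}x^k=\pm\epsilon^jw^k$. The three diagonals are the first three
orders in $\epsilon$ at fixed $w$.

By Kepler's law the separation is $r\sim\lambda$. The two masses are almost
opposite, and the pair moves as a whole on a circle with speed
$v\simeq\sqrt w$. For small $v$ this configuration lies inside the PN regime,
so the expansion in $\lambda$ only regroups the PN series. Nothing is assumed
about the existence of negative masses.

The source is invariant under ${\cal K}=\partial_t+\Omega\partial_\varphi$. It
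therefore couples only to perturbations with this symmetry, and we may take
${\cal K}$ to be a Killing vector of the vacuum background. Let $z$ be the
midpoint of the geodesic orthogonal to ${\cal K}$ that joins the two
worldlines, let $r$ be its length, and let $n$ be its unit tangent. At $z$ set
$\alpha=|{\cal K}|$ and $u={\cal K}/\alpha$. The local geometry is described
by the acceleration $a$ of $u$, its vorticity $\varpi$, and the symmetric
tracefree electric and magnetic tidal tensors. Other derivatives of the
curvature reduce to products of these, by the Bianchi identities and
stationarity.

Write the action as $-\int V\,dt$. Each term of $V$ has the form
\be\label{term}
\alpha\,M^i\,\delta M^{i'}\,r^{1+d-i-i'}\,I_d\sim\lambda^{2i+i'+d+1}\,,
\qquad i,i'\geq0\,,\quad i+i'\geq1\,,
\ee
where $I_d$ is a scalar of dimension (length)$^{-d}$ built from $n$ and the
local geometry.

The acceleration and the electric tensors have as many indices as their
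dimension. The vorticity and the magnetic tensors, written as polar tensors,
have one index more, and time reversal makes them occur in pairs. The number
of $n$'s in $I_d$ thus has the parity of $d$. Exchange symmetry then forces
$i'+d$ to be even. It follows that $V$ contains only the orders
$\lambda^{2k+3}$, $k=0,1,\dots$, and that
\be\label{dbound}
d\leq 2k+1\,.
\ee

The source is therefore $\lambda^3$ times a series in $\lambda^2$. Effects
quadratic in the source (tails, oscillatory memory and radiation reaction)
have relative order $\lambda^3,\lambda^5,\dots$, and they belong to
half-integer PN orders. Cubic effects start at relative order $\lambda^6$.
Hence {\it at integer PN orders the first three diagonals are given by the
linearized radiation of the conservative circular orbit}. For the same reason
they do not distinguish the orbital frequency from the wave frequency, or the
reduced amplitudes of $h$ from those of $\Psi_4$. We exclude $m=0$, because
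the non-oscillatory memory accumulates over the whole inspiral.

\subsection{Reduction to a single worldline}

We need $V$ only to first order in the metric perturbation. Pseudoscalars such
as $a\cdot\varpi$ vanish on the unperturbed orbit and occur in pairs, so they
can be dropped. The terms with $k=0$ are the rest mass, the redshift of the
dipole and the Newtonian potential:
\be
V_0=\alpha\left(M+\mu r\,a\cdot n+\f{\mu^2}{r}\right).
\ee
We eliminate $n$, $r$ and $\varpi^2$ in turn.

(a) $V_0$ is stationary at $n=a/|a|$. By reflection symmetry this direction is
stationary at every order in $\lambda$ when the background is flat. We may
therefore use it throughout, and from now on $a$ denotes $|a|$.

(b) $V_0$ is stationary at $r=(\mu/a)^{1/2}$, with second derivative
$2\alpha a^2r$. From now on $r$ denotes this value. With
\be
\sigma\equiv\f{a^2r^3}{M}=\f{\mu^{3/2}a^{1/2}}{M}
\ee
we have $V_0=\alpha M(1+2\sigma)$. The correction to $r$ adds, at order $k=2$,
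products of two $k=1$ terms divided by $a^2r^3$.

(c) Let $R_{unun}$ be the component of the Riemann tensor along $u,n,u,n$. The
Fermi expansion of the metric gives
$\partial_n^2\alpha=\alpha(R_{unun}-\varpi^2)$, and so
\be
n\cdot\f{\partial V_0}{\partial z}=
\alpha\,a\,r^3\left(\f{M}{r^3}+a^2+R_{unun}-\varpi^2\right).
\ee
A shift of $z$ along $n$ does not change the radiation, because the action is
stationary. Shifts of order $\lambda^2$ and $\lambda^4$ thus allow us to
replace $\varpi^2$ by $a^2(1+1/\sigma)+R_{unun}$ in the terms with $k=1$ and
$k=2$. The first shift also generates $k=2$ terms, which are one derivative of
the $k=1$ terms or two derivatives of $V_0$.

Steps (a)--(c) preserve the bound (\ref{dbound}) on the dimension of the
curvature invariants. They involve divisions by $a$ and $r$, but {\it never by
$M$}. Since $(ar)^2=\epsilon\sigma^2$, a term of order $\lambda^{2k+3}$ that
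contains $M^i$ now has a coefficient proportional to
$M\epsilon^k\sigma^{2k+1-i}/a^d$, with $i\geq0$. Here $d$ is the dimension of
its curvature factor, if it has one.

It remains to list the curvature invariants. A tidal tensor of rank $j+2$ can
be contracted with $n$, $\varpi$ and $\dot n=\varpi\times n$. Parity and time
reversal require an even number of $\dot n$'s, and these are removed by
tracelessness. If $s$ copies of $\varpi$ remain, the tensor is electric for
even $s$ and magnetic for odd $s$. The conditions $s\leq j+2$ and
$d=2+j+s\leq5$ give $s\leq2$. Up to terms with fewer derivatives, the
invariants are therefore
\be
{\cal O}_{0j}=\nabla_n^jR_{unun}\,,\qquad
{\cal O}_{1j}=\nabla_n^jR_{un\dot nn}\,,\qquad
{\cal O}_{2j}=\nabla_n^jR_{\dot nn\dot nn}\,.
\ee
We conclude that, through order $\epsilon^2$,
\be\label{normal}
V=\alpha M\Bigg[\phi(\sigma)+\sum_{k=1}^2\epsilon^k\!\!
\sum_{s\leq2,\;s+j\leq2k-1}\!\!
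c_{ksj}(\sigma)\,\f{{\cal O}_{sj}}{a^{2+s+j}}\Bigg],\qquad
\phi=1+2\sigma+\epsilon\phi_1+\epsilon^2\phi_2\,,
\ee
where $\phi_k$ and $c_{ksj}$ are Laurent polynomials in $\sigma$ of degree at
most $2k+1$.\footnote{Regularization could make their coefficients depend on
$\ln a$. The matching below would then produce logarithms in PN coefficients
that are known to have none.} This bound on the degree is what allows finitely
many PN coefficients to determine a whole diagonal.

\section{The circular orbit}
\label{orbit}

In flat space the midpoint moves with speed $v$ and Lorentz factor
$\gamma=1/\alpha$, and $a=\gamma^2v\Omega$. We use the variables
\be
p=v^2\,,\qquad g=\gamma^2v^2=\f{p}{1-p}\,.
\ee
The potential is $V=M\phi(\sigma)/\gamma$. The angular momentum is
$J=-\partial V/\partial\Omega$, and the energy is $E=V+\Omega J$. Requiring $V$
to be stationary in $v$ gives $\phi=\f12\sigma\phi'(2+1/g)$. Hence
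$E=M\gamma\hat E$ and $\Omega J=-v^2E$, where
\be\label{param}
\hat E=\phi-\sigma\phi'\,,\qquad g=\f{\sigma\phi'}{2\hat E}\,,\qquad
w^3=\f{\sigma^4}{g(1+g)}\,.
\ee
The last relation restates the definition of $\sigma$.

To fix $\phi$ we compare with the effective-one-body form of the binding
energy \cite{EOB}. The terms of its potential that contribute to three
diagonals are
\be
A(u)=1-2u+2\eta u^3+a_4\eta u^4+a_5\eta^2u^5+a_6\eta^3u^6\,,
\ee
where $u$ is the inverse radius. The 3PN and 4PN values are
$a_4=\f{94}{3}-2\Pi$ and $a_5=2\Pi-\f{221}{6}$ \cite{BD}. In terms of
$y=-\eta^3M^4/J^2$, its circular orbits have
\be\label{EEOB}
\f{E^2}{M^2}=1+y+\epsilon\left(\f94y^2+2y^3\right)
+\epsilon^2\left[\f{81}{8}y^3+(21+a_4)y^4+(9-a_5)y^5+a_6y^6\right].
\ee

In our variables $y=\sigma^4/(g^3\hat E^2)$ and $E^2/M^2=(1+g)\hat E^2$.
Eq.~(\ref{param}) gives $E^2/M^2=1+y+2\epsilon\phi_1(y)+\dots$, so that
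$\phi_1=\f98\sigma^2+\sigma^3$. The coefficient of $\epsilon^2$ is then
\be
2\phi_2(y)+\f{243}{32}y^3+\f{1377}{64}y^4+18y^5+4y^6\,.
\ee
Comparing with Eq.~(\ref{EEOB}), we obtain
\be\label{phi}
\phi=1+2\sigma+\epsilon\sigma^2\left(\f98+\sigma\right)
+\epsilon^2\sigma^3\left[\f{81}{64}+\left(\f{5917}{384}-\Pi\right)\sigma
+\left(\f{167}{12}-\Pi\right)\sigma^2\right].
\ee
Since $\phi_2$ has degree five, no constant is left to adjust the $y^6$ term,
and we predict $a_6=4$. This is the 5PN value found in Ref.~\cite{BDG}.

\section{The multipolar waveform}
\label{waves}

In the derivations we set $\Omega=1$. Let $(\hat\rho,\hat\phi,\hat z)$ be the
cylindrical basis at the midpoint. Then $n=-\hat\rho$,
$u=\gamma(1,v\hat\phi)$ and $\dot n=-\gamma^3(v,\hat\phi)$. An observer at
distance $D$ in the direction $\hat k$ has null vector $k=(1,\hat k)$ and
polarization vector $e=e_\theta-ie_\varphi$, with $\hat k\times e=ie$. The
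retarded time is $U=t-vk_\rho$. We define
\be
\kappa=\f{dU}{dt}=1-vk_\phi\,,\qquad
Z=e_\rho+ive_z=\kappa e_\rho+\kappa'e_\phi\,,\qquad
Y=ve_\rho+ie_z\,,
\ee
where a prime here means $d/dt$. Linearized theory gives
\be\label{gen}
D(h_+-ih_\times)=-4\,\delta\!\int V\,dt\,,
\ee
where $\delta$ is the variation under the metric perturbation
$H_{\mu\nu}=e_\mu e_\nu\,\delta(U+k\cdot x)$.

\subsection{The pole-dipole term}

The first term of Eq.~(\ref{normal}) is $\int f(a)\,d\tau$ with $f=M\phi$. On
a fixed worldline,
\be
\delta(d\tau)=-\f12H_{uu}\,d\tau\,,\qquad
\delta a=aH_{uu}-\f a2H_{nn}-H_{u\mu}\f{dn^\mu}{d\tau}
-\f12\partial_nH_{uu}+\f{dH_{un}}{d\tau}\,.
\ee
Eq.~(\ref{param}) implies $f=E\gamma(1+v^2)$ and $a\,df/da=E\gamma v^2$.
Inserting these in Eq.~(\ref{gen}), we find
\be
D(h_+-ih_\times)=2Ev^2\left[\f{e_\rho^2-e_\phi^2}{\kappa}
-\partial_U\f{\kappa'e_\phi^2}{\kappa}\right]
=-E\,\partial_U^2(v^2Z^2)\,.
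\ee
The last step uses $\partial_UZ=e_\phi/\kappa$ and
$Ze_\phi/\kappa=e_\rho e_\phi+\kappa'e_\phi^2/\kappa$.

\subsection{The curvature terms}

The Riemann tensor of $H_{\mu\nu}$ is
$-\f12{\cal F}_{\mu\nu}{\cal F}_{\rho\sigma}\delta''$, with
${\cal F}=k\wedge e$. Its relevant components follow from
${\cal F}_{un}=\gamma Z$ and ${\cal F}_{\dot nn}=-\gamma^3Y$. Each term of the
sum in Eq.~(\ref{normal}) therefore contributes to Eq.~(\ref{gen}) a constant
multiple of
\be\label{curv}
M\gamma\,\epsilon^k\sigma^{2k+1-i}g^{-2-j}\,p\,\partial_U^2T_{sj}\,,\qquad
T_{sj}=v^{j-s}\partial_U^j\left(\f{k_\rho^jZ^{2-s}Y^s}{\kappa}\right).
\ee

A more convenient basis is obtained by differentiating with respect to $v$ at
fixed $U$. Set
\be\label{basis}
\Phi=(ve_\rho+i\chi e_z)^2\,,\qquad K=v\,\partial_v\Phi\,,\qquad
L=\N(\N-2)\Phi\,,\qquad W=-\f{p^2e_z^2}{\kappa}\,.
\ee
All four functions are evaluated at $\chi=p$. The derivative in $K$ is taken
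at fixed $\chi$, whereas $\N=v\,d/dv$ is the total derivative along $\chi=p$.
Terms independent of $U$ are ignored. Define also
\be
V_0=\f{Z^2}{\kappa}\,,\qquad V_1=\f{ive_zZ}{\kappa}\,,\qquad
V_2=\f{(ive_z)^2}{\kappa}\,.
\ee
Since $\partial t/\partial v=k_\rho/\kappa$ at fixed $U$, we have
\be\label{KLW}
K=2pV_0\,,\qquad L=(\N-2)K+4pV_1\,,\qquad W=pV_2\,.
\ee

For any function $f$ of the components of $e$, the same relation gives
$\partial_v^j(f/\kappa)=\partial_U^j(k_\rho^jf/\kappa)$. Let $b_r$ be the
operator $(\N-r)(\N-r-1)\cdots(\N-r-j+1)$. Using $Y/v=Z+ive_z/g$ we obtain
\be\label{Tsj}
T_{sj}=b_0V_0+2(b_1-b_0)V_1+(b_2-2b_1+b_0)V_2
+\f sg\big[b_1V_1+(b_2-b_1)V_2\big]+\f{s(s-1)}{2g^2}\,b_2V_2\,.
\ee

Collecting terms, the waveform is
\be\label{real}
D(h_+-ih_\times)=-M\gamma\,\partial_U^2
\left[\hat E\,\Phi+\epsilon\left(\f\sigma g\right)^3\Phi_1
+\epsilon^2\Phi_2\right],
\ee
where $\Phi_k$ is a combination of the functions $g^{2k-1-j-i}\,pT_{sj}$. The
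factor $(\sigma/g)^3$ is exact for the $k=1$ terms with $i=0$. For $i\geq1$
the error can be absorbed in $\Phi_2$, because $\sigma/g-1$ is, to first
order, $\epsilon$ times a cubic polynomial in $g$. By Eqs.~(\ref{KLW}) and
(\ref{Tsj}),
\be\label{ansatz}
\Phi_k=\sum_rg^r\big[P_r(\N)K+Q_r(\N)L+R_r(\N)W\big]\,.
\ee
The sum is finite. With $r_+=\max(r,0)$, the polynomials $P_r$, $Q_r$ and
$R_r$ have degrees at most $2k-1-r_+$, $2k-2-r_+$ and $2k-3-r_+$,
respectively. A negative degree means that the polynomial vanishes.

\subsection{Closed-form amplitudes}

Appendix \ref{app:proj} projects these functions onto spin-weighted spherical
harmonics, and Appendix \ref{app:match} determines the polynomials in
Eq.~(\ref{ansatz}). To state the result, let $m>0$, $\Lambda=l(l+1)$,
$\xi=mv$ and $S=\xi j_l(\xi)$, where $j_l$ is a spherical Bessel function.
Primes on $S$ denote $\xi$-derivatives. The first three diagonals of every
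mode are given by
\be\label{main}
h_{lm}={\cal C}_{lm}\,\f{M\gamma}{D}
\left[\hat E\,\Phi+\epsilon\left(\f\sigma g\right)^3\Phi_1
+\epsilon^2\Phi_2\right]e^{-im\Omega U}\,,
\ee
expanded to order $\epsilon^2$ at fixed $w$ by means of Eqs.~(\ref{param}) and
(\ref{phi}).

For even $l+m$, with $\varsigma=(2m^2-\Lambda)/(\Lambda-2)$,
\begin{gather}
{\cal C}_{lm}=-8\pi(-i)^l\sqrt{\f{\Lambda-2}{\Lambda}}\;
Y_{lm}\!\left(\f\pi2,0\right),\nn\\
\Phi=S'-\chi\varsigma\left(S'+\f S\xi\right),\qquad
W=\f p2\left[\f{\Lambda S}{2\xi}
-\varsigma\left(S'+\f{\Lambda S}{2\xi}-\xi S\right)\right].
\label{even}
\end{gather}
For odd $l+m$,
\begin{gather}
{\cal C}_{lm}=-\f{8\pi(-i)^{l+1}}{m}\sqrt{\f{\Lambda-2}{\Lambda}}\;
\partial_\theta Y_{lm}\!\left(\f\pi2,0\right),\nn\\
\Phi=S+\f{2m^2\chi}{\Lambda-2}
\left(\f{S'}{\xi}+\f{\Lambda S}{2\xi^2}-S\right),\qquad
W=-\f{m^2p}{\Lambda-2}\,(\xi S)'\,.
\label{odd}
\end{gather}
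In both cases $K$ and $L$ follow from Eq.~(\ref{basis}), and
\begin{align}
\Phi_1={}&\f{L}{24}-\f{11}{6}\,gK\,,\label{Phi1}\\
\Phi_2={}&\f{(\N+2)(\N-4)}{1920}L
+g\left[-\f{(\N-2)(19\N-2)}{240}K+\f{4\N+123}{960}L+\f{14}{5}W\right]\nn\\
&+g^2\left[\f{238\N-759}{80}K-\f{81}{80}L\right]
+g^3\left(\Pi-\f{221}{12}\right)K\,.\label{Phi2}
\end{align}
The orbital phase is the azimuth of the lighter body. Modes with $m<0$ follow
from $h_{l,-m}=(-1)^lh_{lm}^*$. Expanding Eq.~(\ref{main}) in $w$ gives Table
\ref{tab:summary}.

Each of the three diagonals is a convergent series. At $\epsilon=0$,
Eq.~(\ref{param}) gives $\gamma^2=b^3$ and $p=w/b^2$, where $b^3=1+wb$ and
$b(0)=1$. Apart from the overall power of $w$, the coefficients of
$\epsilon^0$, $\epsilon^1$ and $\epsilon^2$ in Eq.~(\ref{main}) are built from
entire functions of $p$, powers of $b$ and powers of $(1+2b^3)^{-1}$. They are
analytic up to the branch points of the cubic, $4w^3=27$. The diagonals
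therefore converge for $\eta x<3/4^{1/3}\simeq1.89$, far beyond the end of the
inspiral. This says nothing about the convergence of the full PN series.

\subsection{Comparison with the 4PN quadrupole}
\label{4PN}

No 4PN amplitude was used to fix the constants. For the coefficient of $x^4$
in $\hat h_{22}$, Eq.~(\ref{main}) predicts
\be\label{h224}
\f{26251249}{31135104}\eta^4-\f{81579187}{15567552}\eta^3
+\left(\f{258303571}{7413120}-\f{1025}{1008}\pi^2\right)\eta^2+\dots
\ee
The $\eta^4$, $\eta^3$ and $\pi^2\eta^2$ terms agree with Ref.~\cite{BFHLT}.
The rational $\eta^2$ term given there is $256450291/7413120$, which is
smaller than ours by exactly $1/4$. Correspondingly, we obtain $1610527/6804$
for the rational $\eta^2x^4$ term of the normalized flux, in place of
$1607125/6804$.

The difference cannot be absorbed in our constants, since they are already
overdetermined at lower orders. It would require a term such as $g^4K$ in
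$\Phi_2$, that is, a coupling $\mu^5aR_{unun}/M$ in $V$. An inverse power of
the total mass is excluded by property (i). The same bound on the degree gives
the correct 5PN coefficient $a_6$ in Section \ref{orbit}, and it passes all
the tests of Appendix \ref{app:match}. Comparisons of the 4PN flux with
self-force results \cite{2SF} probe only its $\eta^0$ and $\eta^1$ terms.

For these reasons we believe that the published coefficient needs a
correction. However, we have not identified an error in Ref.~\cite{BFHLT}, and
the question should be settled by an independent calculation. If the published
value were confirmed, our third diagonal would have to be modified from
relative order 4PN onwards. The first two diagonals would be unaffected, and
so would the third diagonal through relative order 3PN, for all $(l,m)$.

\section{Radiated energy}
\label{flux}

Appendix \ref{app:flux} shows that the sum over multipoles can be done in
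closed form. The first three diagonals of the flux are given by
\be\label{Fclosed}
F=\f{32}{5}(M\Omega)^2g^2(1+g)\left[\hat E^2\left(1+\f54g\right)
+2\epsilon\hat E\left(\f\sigma g\right)^3q_1+\epsilon^2q_2\right],
\ee
where $q_1$ and $q_2$ are polynomials in $g$ of degrees three and five:
\begin{align}
q_1&=-g\left(\f{2255}{672}+\f{1717}{144}g+\f{2735}{288}g^2\right),\\
q_2&=-g^2\left(\f{462907}{72576}+\f{56135}{4032}g+\f{64187}{3456}g^2
+\f{39175}{2592}g^3\right)+\f\Pi6\,g^3\left(24+83g+65g^2\right).
\end{align}
The 5PN term of Eq.~(\ref{Fclosed}) is Eq.~(\ref{F5}).

The same term can be obtained by adding the fluxes of the 24 modes with $m>0$
and $\bar l\leq7$, using Table \ref{tab:summary} and the lower-order
amplitudes of Ref.~\cite{Henry}. For the coefficients of $\eta^5$, $\eta^4$
and $\eta^3$ this sum gives $-0.0984225$, $28.3147291$ and
$59.740741\,\Pi-977.535765$, in agreement with Eq.~(\ref{F5}). Individual
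modes contribute up to $10^4$, so this is a sensitive test of the arithmetic
in the Table.

\section{Conclusions and outlook}

Three diagonals of the PN waveform and flux are now available at every integer
order. They do not complete any new PN order, and their numerical effect is
small: the difference discussed in Section \ref{4PN}, for instance, is about
$10^{-5}$ of the quadrupole amplitude for equal masses at $x=1/6$. We close
with some open problems.

\begin{center}{\bf Completing the next PN orders}\end{center}

For the last six modes of Table \ref{tab:summary}, perturbation theory and our
results leave only the term linear in $\eta$ undetermined at the order shown.
This is the term given by second-order self-force theory. In the 5PN flux and
quadrupole, the $\eta$ and $\eta^2$ terms remain to be completed.

\begin{center}{\bf An independent test of the 4PN quadrupole}\end{center}

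Eq.~(\ref{h224}) follows from covariance and lower-order data. Testing the
behaviour of the 4PN mass quadrupole under boosts and translations, before the
reduction to the center of mass, should help to explain the difference of
$1/4$.

\begin{center}{\bf Tails, lower diagonals and spins}\end{center}

The half-integer PN orders and the fourth diagonal involve non-linear wave
propagation, with the worldline (\ref{normal}) as a source. Aligned spins
preserve the helical symmetry, and it should be possible to include them by
enlarging the list of invariants.

\appendix

\section{Multipolar decomposition}
\label{app:proj}

Consider the tensor field
\be
{\cal W}_{ij}({\bf X})=\oint{}_{-2}Y_{lm}^*(\hat k)\,e_ie_j\,
e^{-i\hat k\cdot{\bf X}}\,d^2\hat k\,.
\ee
It is symmetric, tracefree and divergence-free, and $\hat k\times e=ie$
implies $\nabla\times{\cal W}={\cal W}$. Let $\xi=|{\bf X}|$,
$\bar Y=Y_{lm}^*({\bf X}/\xi)$ and $C=-4\pi(-i)^l\sqrt{\Lambda(\Lambda-2)}$.
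Indices $A,B,E$ refer to an orthonormal frame on the unit sphere, with
$\varepsilon_{\theta\phi}=1$, and
$\bar Y_{AB}=(\nabla_A\nabla_B+\f12\Lambda\delta_{AB})\bar Y$.

The spin-lowering operator $e^Ae^B\nabla_A\nabla_B$, applied to the plane
wave, produces the factor $-(e\cdot{\bf X})^2$. This gives the radial
component of ${\cal W}$. The vector $X^j{\cal W}_{ij}$ is divergence-free and
equal to its curl, so it is determined by its radial part. The divergence
condition then gives the transverse components. The result is
\begin{gather}
{\cal W}_{\rho\rho}=\f{CS}{\xi^3}\bar Y\,,\qquad
{\cal W}_{\rho A}=\f{C}{\Lambda\xi^2}
\left(S'\delta_{AB}+S\varepsilon_{AB}\right)\nabla_B\bar Y\,,\\
{\cal W}_{AB}=-\f12\delta_{AB}{\cal W}_{\rho\rho}
+\f{2C}{\Lambda(\Lambda-2)}\left[\left(\f{S'}{\xi^2}+\f{\Lambda S}{2\xi^3}
-\f S\xi\right)\delta_{AE}+\f{(\xi S)'}{\xi^2}\varepsilon_{AE}\right]
\bar Y_{EB}\,.
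\end{gather}

By helical symmetry the $(l,m)$ mode oscillates as $e^{-imU}$. Change the
variable in its Fourier integral from $U$ to $t$, and integrate by parts in
the case of $\Phi$. This gives
\be
\Phi\to\f{2iv}{m}\left(v{\cal W}_{\rho\phi}+i\chi{\cal W}_{z\phi}\right),
\qquad W\to-p^2{\cal W}_{zz}\,,
\ee
evaluated at ${\bf X}=mv\hat\rho$. On the equator $\hat z=-\hat\theta$,
$\bar Y_{\theta\theta}=(m^2-\Lambda/2)\bar Y$ and
$\bar Y_{\theta\phi}=-im\,\partial_\theta\bar Y$. Only $\bar Y$ survives for
even $l+m$, and only $\partial_\theta\bar Y$ for odd $l+m$. This yields
Eqs.~(\ref{even}) and (\ref{odd}).

\section{Matching to the known Post-Newtonian amplitudes}
\label{app:match}

Solving Eqs.~(\ref{param}) and (\ref{phi}) at fixed $g$, we get
$\hat E=1+\epsilon E_1+\epsilon^2E_2$ and
$w=w_0\exp(\epsilon\omega_1+\epsilon^2\omega_2)$. Here $w_0=g(1+g)^{-1/3}$,
$\sigma/g=(w/w_0)^{3/4}$, and
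\begin{align}
E_1&=-g^2\left(\f98+2g\right),\qquad
E_2=g^4\left[3\Pi-\f{4297}{128}+\left(4\Pi-\f{425}{12}\right)g+12g^2\right],\nn\\
\omega_1&=-\f g6\left(9+21g+16g^2\right),\nn\\
\omega_2&=g^3\left[\f83\Pi-\f{2189}{72}
+\left(\f{22}{3}\Pi-\f{11087}{144}\right)g
+\left(\f{16}{3}\Pi-\f{380}{9}\right)g^2+\f{40}{3}g^3\right].
\end{align}

Write the PN series of $Dh_{lm}e^{im\Omega U}/({\cal C}_{lm}M)$ as
$\sum_j\epsilon^j{\cal H}_j(w)$. For odd $m$ this uses
$\sqrt x\,\delta M/M=2\sqrt{w(1+\epsilon/4)}$. With $\vartheta=w\,d/dw$, and
with the ${\cal H}_j$ evaluated at $w_0$, Eq.~(\ref{main}) is equivalent to
\begin{align}
\gamma\Phi&={\cal H}_0\,,\qquad
\gamma(\Phi_1+E_1\Phi)={\cal H}_1+\omega_1\vartheta{\cal H}_0\,,\nn\\
\gamma\left(\Phi_2+\f94\omega_1\Phi_1+E_2\Phi\right)&=
{\cal H}_2+\omega_1\vartheta{\cal H}_1
+\left(\omega_2\vartheta+\f12\omega_1^2\vartheta^2\right){\cal H}_0\,.
\label{match}
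\end{align}
We first use these equations to find $\Phi_1$ and $\Phi_2$ from known
amplitudes. Read in the other direction, they give the new PN coefficients.

Normalize each mode so that $\Phi=v^{\bar l}(1+\dots)$. The leading terms of
the other functions are then $K=K_0v^{\bar l}$, $L=\bar l(\bar l-2)v^{\bar l}$
and $W=W_1v^{\bar l+2}$, with
\be
(K_0,W_1)=\left(\bar l,\ \f{l^2-m^2}{2(l-1)}\right)\quad(l+m~{\rm even})\,,
\qquad
(K_0,W_1)=\left(\f{\bar l(\bar l-2)}{\bar l-1},\ -\f{m^2}{2l}\right)
\quad(l+m~{\rm odd})\,.
\ee
At relative order $p^r$, Eq.~(\ref{ansatz}) therefore reads
\be\label{level}
K_0P_r(\bar l)+\bar l(\bar l-2)Q_r(\bar l)+W_1R_{r-1}(\bar l+2)=\rho_r\,.
\ee
Here $\rho_r$ is the coefficient of $v^{\bar l}p^r$ in $\Phi_k$, minus the
contributions of the polynomials already fixed at lower orders.

The solution of Eq.~(\ref{level}) is unique. If $\rho_r=0$ for all modes, the
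$m$ dependence gives $R_{r-1}=0$. The two parities then give
$P_r=-(\bar l-2)Q_r=-(\bar l-1)Q_r$, so that $P_r=Q_r=0$. In particular all
levels $r<0$ vanish, because no term is larger than the Newtonian one.

The Newtonian amplitude of any mode is proportional to
$\eta\,[M_1^{\bar l-1}+(-1)^{\bar l}M_2^{\bar l-1}]$ \cite{Kidder,DIN}. With
$\sinh^2\!\psi=\epsilon/4$, its ratio to the first diagonal is
\be
\f{\sinh(\bar l-1)\psi}{(\bar l-1)\sinh\psi}=
1+\f{\bar l(\bar l-2)}{24}\epsilon
+\f{(\bar l+2)\bar l(\bar l-2)(\bar l-4)}{1920}\epsilon^2+\dots
\ee
This fixes the level $r=0$ of $\Phi_1$ and $\Phi_2$. The only other constant
in $\Phi_1$ is $P_1$. The term $-\f{107}{42}x$ of $\hat h_{22}$ gives
$-\f{107}{42}-\f32=-\f8{21}+2P_1$, so that $P_1=-\f{11}{6}$.

With these values we recover the first two diagonals of Ref.~\cite{Henry} at
all known integer orders for the seven modes of Table \ref{tab:summary}, as
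well as the first two terms of Eq.~(\ref{h224}).

For $\Phi_2$ there remain seven constants at $r=1$, four at $r=2$ and one at
$r=3$. Table \ref{tab:rho} lists 27 values of $\rho_r$, computed from
Eqs.~(3.4) of Ref.~\cite{Henry}. The twelve constants displayed in
Eq.~(\ref{Phi2}), including $R_0=0$, satisfy all 27 equations.

\begin{table}[ht]
\caption{\label{tab:rho} Right hand sides of Eq.~(\ref{level}) for $\Phi_2$.}
\begin{tabular}{lccc}
\hline\hline
$(l,m)$&$\rho_1$&$\rho_2$&$\rho_3/K_0$\\ \hline
$(2,2)$&$0$&$-283/40$&$\Pi-221/12$\\
$(3,3)$&$-17/64$&$-189/40$&$\Pi-221/12$\\
$(3,1)$&$-17/64$&$7/8$&$\Pi-221/12$\\
$(2,1)$&$5/64$&$-733/160$&$\Pi-221/12$\\
$(4,4)$&$-157/120$&$31/20$&\\
$(4,2)$&$-157/120$&$143/20$&\\
$(3,2)$&$-35/72$&$-53/15$&\\
$(5,5)$&$-229/64$&$47/4$&\\
$(4,3)$&$-17/8$&$597/320$&\\
$(5,3)$, $(5,1)$&$-229/64$&&\\
$(4,1)$&$-17/8$&&\\
$(6,6)$, $(6,2)$&$-301/40$&&\\
\hline\hline
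\end{tabular}
\end{table}

In view of Section \ref{4PN} we spell out the case $l=m=2$, for which
\begin{align}
\Phi/v^2&=1-\tfrac87p+\tfrac{68}{189}p^2-\tfrac{100}{2079}p^3
+\tfrac{94}{27027}p^4+\dots\,,\nn\\
K/v^2&=2-\tfrac{68}{21}p+\tfrac{100}{63}p^2-\tfrac{208}{693}p^3+\dots\,,
\qquad
W/v^2=\tfrac8{21}p^2-\tfrac{20}{189}p^3+\dots
\end{align}
The third diagonal of $\hat h_{22}$ is
$-\f{2173}{1512}x^2+(\f23\Pi-\f{278185}{33264})\eta x^3+h_4\eta^2x^4+\dots$,
where we regard $h_4$ as unknown. Eq.~(\ref{match}) gives
\be
\f{\Phi_2}{v^2}=-\f{9571}{1512}p^2+\left(2\Pi-\f{102884}{2079}\right)p^3
+\left(h_4+\f{274}{63}\Pi-\f{78992885}{798336}\right)p^4+\dots
\ee
Eq.~(\ref{Phi2}) gives the same $p^2$ and $p^3$ terms, and it gives
$\f{58}{21}\Pi-\f{7700029}{120120}$ for the coefficient of $p^4$. Solving for
$h_4$ yields the last term of Eq.~(\ref{h224}).

\section{Angular integrals for the flux}
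\label{app:flux}

Set $X=1/\kappa$, $\beta=\partial_U\kappa$, $A_1=XZ$ and $A_2=\partial_UZ$.
Their derivatives with respect to $t$ close:
\be\label{rules}
X'=-X\beta\,,\qquad\beta'=X-1-\beta^2\,,\qquad
A_1'=A_2-\beta A_1\,,\qquad A_2'=-XA_1\,.
\ee
With $A_3\equiv ive_zX=(1-X)A_1+\beta A_2$, the functions of Section
\ref{waves} become
\begin{gather}
\Phi=\f{pA_1^2}{X^2}\,,\qquad K=\f{2pA_1^2}{X}\,,\qquad
\N\Phi=K+\f{4pA_1A_3}{X^2}\,,\qquad W=\f{pA_3^2}{X}\,,\nn\\
L=\f{2p}{X}\left[(3-3X-\beta^2)A_1^2+6\beta A_1A_2\right],\qquad
T_{sj}=\partial_U^j\left[\f{\beta^j}{X^{j+1}}A_1^{2-s}
\left(A_1+\f{A_3}{g}\right)^s\right].
\end{gather}
Since $\partial_U=X\,d/dt$, each function $f$ in Eq.~(\ref{real}) satisfies
$\partial_U^3f=pX^2{\cal P}_f$, where ${\cal P}_f$ is a polynomial in
$X,\beta,A_1,A_2$. For example, ${\cal P}_\Phi=6\beta A_1^2-8A_1A_2$.

Let $\tilde k$ and $\tilde e$ be the direction and the polarization in the
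rest frame of the midpoint, with axes $1,2,3$ along
$\hat\rho,\hat\phi,\hat z$. Then
\be
X=\gamma^2(1+v\tilde k_2)\,,\quad\beta=\gamma v\tilde k_1\,,\quad
A_1=\tilde e_1\,,\quad A_2=\gamma\tilde e_2\,,\quad
\tilde e_i\tilde e_j^*=\delta_{ij}-\tilde k_i\tilde k_j
+i\varepsilon_{ijk}\tilde k_k\,.
\ee
By helical symmetry and aberration, the sky average at fixed $U$ is the
average over $\tilde k$ with weight $\gamma^2/X^3$. Denote the latter average,
without the weight, by an overbar, and define
\be\label{bracket}
[f_1,f_2]=\f5{128}\,\overline{(1+v\tilde k_2)\,
{\rm Re}\,({\cal P}_{f_1}^*{\cal P}_{f_2})}\,,\qquad
\overline{\tilde k_1^{2i}\tilde k_2^{2j}}
=\f{(2i-1)!!\,(2j-1)!!}{(2i+2j+1)!!}\,.
\ee
The flux is then Eq.~(\ref{Fclosed}), with $[\Phi,\Phi]=1+\f54g$,
$q_1=[\Phi,\Phi_1]$ and $q_2=[\Phi_1,\Phi_1]+2[\Phi,\Phi_2]$.

To bound the degrees we count powers of $\gamma$. Give weight two to $X$ and
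$g$, and weight one to $\beta$ and $A_2$. By Eq.~(\ref{rules}), each
$t$-derivative raises the weight by at most one. Hence ${\cal P}_\Phi$,
${\cal P}_{\Phi_1}$ and ${\cal P}_{\Phi_2}$ have odd weights, at most $1$, $5$
and $9$. The average (\ref{bracket}) is even in $v$, and every factor of $v$
in ${\cal P}_f$ comes with a factor of $\gamma$. The average is therefore a
Laurent polynomial in $g$, of degree at most half the total weight. Negative
powers are absent because all modes are $O(v^2)$. Thus $q_1$ and $q_2$ are
polynomials of degree at most three and five.

Direct evaluation gives
\be
[\Phi,K]=2+\f{83}{12}g+\f{65}{12}g^2\,,\qquad
[\Phi,L]=\f{209}{28}g+\f{109}{6}g^2+\f{125}{12}g^3\,,
\ee
and hence $q_1$. The terms of $q_2$ through $g^4$ are fixed by the sum over
modes through 4PN order. This sum is the flux of Ref.~\cite{BFHLT}, with the
change stated below Eq.~(\ref{h224}).

The $g^5$ term needs only the leading powers of the remaining averages:
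\be
[\Phi,W]\sim\f{25}{16}g^4,\quad[K,K]\sim\f{65}{2}g^3,\quad
[\N\Phi,K]\sim\f{295}{12}g^3,\quad[K,L]\sim\f{1325}{12}g^4,\quad
[L,L]\sim\f{27925}{36}g^5.
\ee
The sky average is proportional to $g^2[f_1,f_2]$, which gives the product
rule
\be
[\N f_1,f_2]+[f_1,\N f_2]=2(1+g)(2+g\partial_g)[f_1,f_2]\,.
\ee
From it we find
\be
[\Phi,\N K]\sim\f{75}{4}g^3,\quad[\Phi,\N^2K]\sim\f{625}{12}g^4,\quad
[\Phi,\N L]\sim\f{25}{4}g^4,\quad[\Phi,\N^2L]\sim-\f{11675}{36}g^5.
\ee
Inserting these values in Eqs.~(\ref{Phi1}) and (\ref{Phi2}) gives
$q_2\sim(\f{65}{6}\Pi-\f{39175}{2592})g^5$.

\end{document}
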